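\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\Large\bf Motor effect for asymmetric potentials: a test function approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perthame and Souganidis found the zero diffusion limit of the phase functions of a Fokker--Planck system that models motor proteins. Their proof uses a nonlinear system for the phases and the theory of viscosity solutions. We give a short proof that works on the linear system. Testing each equation against an explicit exponential weight yields a Harnack inequality. This one inequality shows that the phases merge and, together with the vanishing of the total flux, identifies their limit. The argument needs fewer hypotheses and also gives a rate of convergence.
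\end{abstract}

\noindent{\bf AMS Class. Numbers.} 35B25, 34E15, 92C05

\section{Introduction}

Cargo inside a cell is carried by proteins, such as kinesins and myosins, that travel along filaments and consume chemical fuel. In the standard description (see \cite{Ho,JAP}) the protein has finitely many conformations. Each conformation feels its own potential along the filament, and the fuel drives jumps from one conformation to another. Even when no single potential favors a direction, the jumps can push almost all the molecules to one end.

We study the steady states of this model. The filament is $[0,1]$ and the diffusion is $\sg>0$. For $i=1,\dots,I$, conformation $i$ has density $n_i^\sg$ and potential $\psi_i$, and $\nu_{ij}$ is the rate of the jumps from $j$ to $i$. The densities solve
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{ll}
-\sg (n_i^\sg)''-(\psi_i'\,n_i^\sg)'+\nu_{ii}\,n_i^\sg=\displaystyle\sum_{j\ne i}\nu_{ij}\,n_j^\sg & \text{in }(0,1),\\[5mm]
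\sg (n_i^\sg)'+\psi_i'\,n_i^\sg=0 & \text{at }x=0\text{ and }x=1,
\end{array}\right.
\end{equation}
where, since the jumps conserve mass,
\begin{equation}\label{eq:cons}
\nu_{ii}=\sum_{j\ne i}\nu_{ji}.
\end{equation}
Throughout, $(n_i^\sg)_{1\le i\le I}$ is any solution whose components are positive on $[0,1]$; for existence see \cite{CHK,HKM}. The components have Lipschitz derivatives, and the equations hold almost everywhere. Classical solutions are included.

The \emph{motor effect} is the concentration of the mass at one endpoint as $\sg\to0$. It was established by methods of ordinary differential equations in \cite{CHK} for two conformations and in \cite{HKM} for several. Perthame and Souganidis \cite[Theorem 2.1]{PS} then found the exact exponential profile: if $\max_i\psi_i'>0$, the phases
\[
R_i^\sg=-\sg\ln n_i^\sg
\]
have a common limit $R$, and $R'=\min_i(\psi_i')_+$. As far as we know, theirs has been the only proof of this statement. The later papers \cite{PS2,MS,PeS} treat rapidly oscillating potentials, again through Hamilton--Jacobi equations. For large deviations of diffusions with switching in connection with Dirichlet problems, see \cite{EF}.

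The proof in \cite{PS} begins by observing that the total flux vanishes. It then derives a nonlinear system for the $R_i^\sg$, bounds their gradients by the maximum principle, and estimates their differences in $L^2$. Finally it shows that the limit is a viscosity subsolution and supersolution of a Hamilton--Jacobi equation, from which it extracts the formula for $R'$.

We keep the first observation of \cite{PS}, with the compactness that it provides, and replace the other steps by one linear inequality. The reason this is possible is that every conformation is fed by all the others, so that $n_i^\sg$ is a supersolution of a \emph{scalar} equation whose source is a multiple of the total density. Testing against an exponential weight with a corner at $x$ bounds $n_i^\sg(x)$ from below by the total density at any point $y$. The case $y=x$ shows that the phases merge, and the case $y\ne x$ gives the slope of the limit. We need no equation for the $R_i^\sg$, no bound on their gradients and no viscosity solutions. Apart from calculus for Lipschitz functions, the proof uses only the Arzel\`a--Ascoli theorem.

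Exponential weights built from a distance are a classical tool, associated in particular with Agmon \cite{Ag}. A Harnack inequality is used to compare the components of a motor system in \cite{MS}, where the parabolic one is applied at the small scale. The inequality used here is proved directly and carries the exponent that determines $R$.

Section \ref{sec:bounded} contains the theorem, its proof and its consequences. Section \ref{sec:dep}, which is not needed for the theorem, treats coefficients that vary with $\sg$ and the rate of convergence.

\section{Bounded transition coefficients with a positive lower bound}\label{sec:bounded}

The rates may be constants or measurable functions of $x$. We assume that, for some constants $k,K>0$,
\begin{equation}\label{as:nu}
\nu_{ij}\ge k\quad\text{for } i\ne j,\qquad\text{and}\qquad \nu_{ii}+k\le K\quad\text{for all } i.
\end{equation}
For the potentials we assume that, for some constants $B,L$ and all $i$,
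\begin{equation}\label{as:psi}
|\psi_i'|\le B\quad\text{and}\quad \psi_i'\text{ is $L$-Lipschitz on }[0,1].
\end{equation}
We write $s_\pm=\max(\pm s,0)$ and
\[
m=\min_{1\le i\le I}\psi_i',\qquad M=\max_{1\le i\le I}\psi_i'.
\]
The asymmetry assumption is
\begin{equation}\label{as:sign}
M>0\quad\text{in }[0,1],
\end{equation}
and the solution is normalized by
\begin{equation}\label{eq:norm}
\sum_{1\le i\le I}n_i^\sg(0)=1.
\end{equation}

The main result is the theorem of Perthame and Souganidis.

\begin{theorem}\label{th:main}
Assume \eqref{eq:cons} and \eqref{as:nu}--\eqref{eq:norm}. As $\sg\to0$, each $R_i^\sg$ converges uniformly on $[0,1]$ to the function $R$ given by
\[
R(0)=0,\qquad R'=\min_{1\le i\le I}(\psi_i')_+=m_+ .
\]
\end{theorem}

In \cite{PS} it is also assumed that $\psi_i\in C^{2,1}$ and that $m>0$ on a finite family of intervals. Neither assumption is needed here.

The motor effect follows, as in \cite[Corollary 2.2]{PS}.

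\begin{corollary}\label{cor:main}
Assume \eqref{eq:cons} and \eqref{as:nu}--\eqref{as:sign}, that the $\nu_{ij}$ are continuous at $0$, and that $m(0)>0$. Normalize the solution to have total mass one. Then $n_i^\sg\to\rho_i\delta_0$ weakly as measures, where $\rho$ is the unique probability vector such that
\begin{equation}\label{eq:rho}
\nu_{ii}(0)\,\rho_i=\sum_{j\ne i}\nu_{ij}(0)\,\rho_j\quad\text{for all }i.
\end{equation}
Every $\rho_i$ is positive.
\end{corollary}

The same proof applies without \eqref{as:sign}. This gives the formula of \cite[Theorem 2.3]{PS}, with no condition on the sets where $m$ and $M$ have a given sign.

\begin{theorem}\label{th:gen}
Assume \eqref{eq:cons}, \eqref{as:nu}, \eqref{as:psi} and \eqref{eq:norm}. As $\sg\to0$, each $R_i^\sg$ converges uniformly on $[0,1]$ to the function $R$ given by $R(0)=0$ and $R'=m_+-M_-$. In other words, $R'(x)$ is the point of $[m(x),M(x)]$ closest to $0$.
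\end{theorem}

We prove Theorem \ref{th:main} first, and then the other two statements.

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Introduce the total density and its phase,
\[
N^\sg=\sum_i n_i^\sg,\qquad S^\sg=-\sg\ln N^\sg\le R_i^\sg .
\]
Add the equations in \eqref{eq:sys}. By \eqref{eq:cons}, the total flux $\sg (N^\sg)'+\sum_i\psi_i'n_i^\sg$ is constant, and it vanishes at $0$. Hence $(S^\sg)'=\sum_i\psi_i'\,n_i^\sg/N^\sg$, and we obtain the total flux estimate of \cite{PS},
\begin{equation}\label{eq:flux}
m\le (S^\sg)'\le M .
\end{equation}

The only other estimate we need is the Harnack inequality below, written in terms of the phases. It is proved right after the theorem. Set
\[
d_i(y,x)=\int_y^x(\psi_i')_+\quad\text{if }y\le x,\qquad\qquad
d_i(y,x)=\int_x^y(\psi_i')_-\quad\text{if }y\ge x,
\]
and
\begin{equation}\label{eq:err}
\e=\sqrt{\sg(K+L)},\qquad \eta=\sg\ln\frac{2(B+2)^2}{k\sg}.
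\end{equation}
Both $\e$ and $\eta$ tend to $0$ with $\sg$.

\begin{lemma}\label{lem:harnack}
Assume \eqref{eq:cons}, \eqref{as:nu}, \eqref{as:psi} and $\sg,\e\le1$. For all $i$ and all $x,y\in[0,1]$,
\[
R_i^\sg(x)\le S^\sg(y)+d_i(y,x)+\e|x-y|+\eta .
\]
\end{lemma}

With $y=x$ the lemma gives $0\le R_i^\sg-S^\sg\le\eta$, so it suffices to show that $S^\sg\to R$ uniformly. By \eqref{eq:flux} and \eqref{eq:norm}, the $S^\sg$ are $B$-Lipschitz and vanish at $0$. By the Arzel\`a--Ascoli theorem, it therefore suffices to show that any uniform limit $S$, along a sequence $\sg\to0$, equals $R$.

Such a limit is Lipschitz and $S(0)=0$. By the lemma, $S(x)-S(y)\le d_i(y,x)$. Divide by $|x-y|$ and let $x$ tend to $y$ from either side. Together with \eqref{eq:flux}, this shows that, almost everywhere,
\begin{equation}\label{eq:slopes}
-(\psi_i')_-\le S'\le(\psi_i')_+\quad\text{for all }i,\qquad\text{and}\qquad m\le S'\le M.
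\end{equation}
At each point some $\psi_i'$ is positive, by \eqref{as:sign}, so $S'\ge0$. Since also $S'\ge m$, we have $S'\ge m_+$. On the other hand, $S'\le\min_i(\psi_i')_+=m_+$. Thus $S=R$.
\end{proof}

It remains to establish the lemma.

\begin{proof}[\bf Proof of Lemma \ref{lem:harnack}]
Fix $i$ and $x$, and write $n=n_i^\sg$, $N=N^\sg$, $b=\psi_i'$ and $F=\sg n'+bn$. The right side of the $i$-th equation is at least $k(N-n)$. Hence, by \eqref{as:nu},
\begin{equation}\label{eq:scalar}
-F'+Kn\ge kN,\qquad F(0)=F(1)=0.
\end{equation}
The test function is
\[
\vp(t)=\exp\Big(-\frac{d_i(t,x)+\e|t-x|}{\sg}\Big).
\]
It satisfies $\vp(x)=1$ and $\sg\vp'=a\vp$, where
\[
a=b_++\e\quad\text{to the left of }x,\qquad a=-(b_-+\e)\quad\text{to the right of }x.
\]
On each side of $x$, the function $a$ is $L$-Lipschitz and
\[
a(a-b)=(b_++\e)(b_-+\e)\ge\e^2=\sg(K+L).
\]
The product rule and \eqref{eq:scalar} then give, almost everywhere on each side,
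\[
\big((an-F)\,\vp\big)'=\Big[-F'+\Big(a'+\frac{a(a-b)}{\sg}\Big)n\Big]\vp\ \ge\ (-F'+Kn)\,\vp\ \ge\ kN\vp .
\]
Integrate over $[0,x]$ and over $[x,1]$. The terms at $0$ and $1$ can be dropped, because $F$ vanishes there and $a$ is positive on the left and negative on the right. We get
\[
k\int_0^xN\vp\le\big(b_+(x)+\e\big)n(x)-F(x),\qquad
k\int_x^1N\vp\le\big(b_-(x)+\e\big)n(x)+F(x),
\]
and both inequalities also hold when $x$ is an endpoint. Their sum yields
\[
k\int_0^1N\vp\le(B+2)\,n(x).
\]
Finally, $\sg|(N\vp)'|\le(2B+1)N\vp$, by \eqref{eq:flux} and $|a|\le B+1$. Therefore, for every $y$,
\[
N(y)\vp(y)\le\int_0^1N\vp+\int_0^1|(N\vp)'|\le\frac{2B+2}{\sg}\int_0^1N\vp\le\frac{2(B+2)^2}{k\sg}\,n(x).
\]
Taking logarithms and multiplying by $\sg$ gives the claim.
\end{proof}

The proof of Theorem \ref{th:main} is now complete. We turn to the remaining statements.

\begin{proof}[\bf Proof of Corollary \ref{cor:main}]
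Start from the normalization \eqref{eq:norm}, and fix $\delta\in(0,1)$. The function $R$ is nondecreasing, and $R(\delta)>0$ because $m(0)>0$. Using $S^\sg\to R$ and $S^\sg(x)\le Bx$, we find, for small $\sg$,
\[
\int_\delta^1N^\sg\le e^{-R(\delta)/(2\sg)},\qquad \int_0^1N^\sg\ge\sg e^{-B}.
\]
Hence, after division by the total mass, $N^\sg\to\delta_0$. Along subsequences, $n_i^\sg\to\rho_i\delta_0$ for a probability vector $\rho$. Integrating the $i$-th equation gives $\int_0^1\nu_{ii}n_i^\sg=\sum_{j\ne i}\int_0^1\nu_{ij}n_j^\sg$, and \eqref{eq:rho} follows in the limit. Thus $\rho$ is the invariant law of the irreducible finite Markov chain with rates $\nu_{ij}(0)$. This law is unique and positive, so the whole family converges.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:gen}]
The derivation of \eqref{eq:slopes} did not use \eqref{as:sign}, and \eqref{eq:slopes} says that
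\[
\max(m,-M_-)\le S'\le\min(M,m_+).
\]
Both bounds equal $m$ where $m\ge0$, equal $M$ where $M\le0$, and vanish elsewhere.
\end{proof}

\section{Transition coefficients that depend on the diffusion}\label{sec:dep}

We now let the rates, and with them $k$ and $K$, depend on $\sg$. The constants in Lemma \ref{lem:harnack} are explicit, and the proofs of Theorems \ref{th:main} and \ref{th:gen} use only that $\e,\eta\to0$. Both theorems therefore remain true whenever
\[
\sg K\to0\qquad\text{and}\qquad\sg\ln k\to0 .
\]
This includes the range mentioned in \cite[Section 2]{PS}, where the rates are $o(1/\sg)$ and are bounded below by a power of $\sg$.

For potentials with the regularity assumed in \cite{PS}, the lemma also gives an error bound.

\begin{theorem}\label{th:rate}
In the setting of Theorem \ref{th:gen}, assume also that the $\psi_i''$ are Lipschitz. There is a constant $C$, depending only on $I$ and their Lipschitz constants, such that, whenever $\sg,\e,\eta\le1$,
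\[
\max_{1\le i\le I}\ \max_{[0,1]}|R_i^\sg-R|\le\e+C\eta^{2/3}.
\]
In particular, for fixed $k$ and $K$ the error is $O(\sqrt\sg)$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{th:rate}]
Note that $\eta>0$, since $k\sg\le\e^2\le1$. Let $\ell_i$ be the piecewise affine interpolant of $\psi_i'$ on the uniform grid with $\lceil\eta^{-1/3}\rceil$ cells. Then $|\ell_i-\psi_i'|\le\delta:=C\eta^{2/3}$.

Fix $x$. Cut $[0,x]$ at the grid points and at the points inside the cells where some $\ell_i$ or $\ell_i-\ell_j$ changes sign. This produces at most $C\eta^{-1/3}$ intervals. On each such interval $[s,t]$, the family $(\ell_i)$ has a smallest member $\ell_p$ and a largest member $\ell_q$, and neither changes sign.

Put $D=S^\sg(t)-S^\sg(s)$ and $E=(\delta+\e)(t-s)+\eta$. From \eqref{eq:flux}, and from Lemma \ref{lem:harnack} combined with $S^\sg\le R_i^\sg$, we obtain respectively
\[
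\int_s^t\ell_p-E\le D\le\int_s^t\ell_q+E,\qquad
-\int_s^t(\ell_q)_--E\le D\le\int_s^t(\ell_p)_++E .
\]
In each of the three cases $\ell_p\ge0$, $\ell_q\le0$ and $\ell_p\le0\le\ell_q$, two of these bounds give
\[
\Big|D-\int_s^t\big[(\ell_p)_+-(\ell_q)_-\big]\Big|\le E .
\]
The integrand differs from $R'$ by at most $2\delta$. Summing over the intervals, we find
\[
|S^\sg(x)-R(x)|\le3\delta+\e+C\eta^{2/3},
\]
and we conclude with $0\le R_i^\sg-S^\sg\le\eta$.
\end{proof}

\end{document}
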